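\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\rm(\arabic*)}
\usepackage{hyperref}

\renewcommand{\thepart}{\Roman{part}}
\numberwithin{section}{part}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{claim}[equation]{Claim}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}^{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sdot}{\mathcal{S}_{\bullet}}
\newcommand{\Rn}{R_{\leq 0}}
\newcommand{\Rp}{R_{\geq 0}}
\newcommand{\vb}{\mathrm{Vect}(\pp)}
\newcommand{\ch}{\mathrm{Ch}^{\flat}\,}
\newcommand{\chp}{\ch\mathbf{P}(R_{0})}
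\newcommand{\id}{\mathrm{id}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title[The projective line of a strongly $\bZ$-graded ring]
{The $K$-theory of the projective line\\
of a strongly $\bZ$-graded ring, by additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A strongly $\bZ$-graded ring~$R$ gives rise to a projective line,
  whose algebraic $K$-theory was shown by \textsc{H\"uttemann} and
  \textsc{Montgomery} to consist of two copies of the $K$-theory
  of~$R_{0}$. This paper gives a short, self-contained proof of their
  theorem. A vector bundle is treated as a module with two
  filtrations. Telescoping sums produce a natural two-term resolution
  by twisting sheaves, and the splitting follows from the additivity
  theorem. Neither sheaf cohomology nor the fibration theorem is
  needed.
\end{abstract}

\maketitle

\tableofcontents

\part*{Introduction}

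\subsection*{The projective line and the splitting of its $K$-theory}

A vector bundle on the projective line over a ring~$R_{0}$ is given by
finitely generated projective modules over $R_{0}[t^{-1}]$
and~$R_{0}[t]$, together with an identification of their extensions
to~$R_{0}[t,t^{-1}]$. The formula
\begin{equation*}
  K_{q}(\pp) \cong K_{q}(R_{0}) \oplus K_{q}(R_{0})
  \qquad (q \geq 0) \tag{$\dagger$}
\end{equation*}
for the $K$-groups of such bundles goes back to \textsc{Bass}
\cite[\S{}XII.9]{Bass} and \textsc{Quillen} \cite[\S8]{Quillen};
twisted \textsc{Laurent} polynomial rings were treated by
\textsc{Grayson}~\cite{Grayson} and \textsc{Yao}~\cite{Yao}.
\textsc{H\"uttemann} and \textsc{Montgomery}
\cite[Theorem~III.5.1]{HM} proved that ($\dagger$) persists when the
three rings are replaced by $\Rn$, $\Rp$ and~$R$, for an arbitrary
strongly $\bZ$-graded ring~$R$. Their result is
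Theorem~\ref{thm:main} below. We take from~\cite{HM} the definitions
and the statement, but none of the lemmas.

\medbreak

The proof views a vector bundle~$\cY$ as a single $R$-module~$Y^{0}$
with two subgroups $Y^{-}$ and~$Y^{+}$. Multiplying these by the
components~$R_{k}$ gives an ascending and a descending filtration
of~$Y^{0}$. For large~$n$ one has $Y^{-}R_{n} + Y^{+}R_{1} = Y^{0}$,
and an elementary lemma on filtered \textsc{abel}ian groups then
yields a natural exact sequence
\begin{equation*}
  0 \lto \Psi_{-n-1}(Y^{-}R_{n} \cap Y^{+}R_{1})
  \lto \Psi_{-n}(Y^{-}R_{n} \cap Y^{+}) \lto \cY \lto 0 \ ,
  \tag{$\ddagger$}
\end{equation*}
where $\Psi_{k}$ tensors an $R_{0}$-module with the $k$th twisting
sheaf. By additivity, this sequence shows that $\Psi_{-1}$
and~$\Psi_{0}$ generate the $K$-groups of~$\pp$. The two intersections
occurring in it show that there are no relations.

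\subsection*{Relation with other work}

The plan of resolving regular bundles and applying additivity is due
to \textsc{Quillen} \cite[\S8]{Quillen}; see also
\cite[\S{}V.1]{Weibel}. For a \textsc{Laurent} polynomial ring,
($\ddagger$) is his canonical resolution, which can also be obtained
from \textsc{Beilinson}'s resolution of the diagonal~\cite{Beilinson}.
The lemma on filtered groups is a sequence of
\textsc{Mayer}-\textsc{Vietoris} type, in the spirit of the
presentations used by \textsc{Waldhausen}~\cite{W78}.

What is new here is the way the plan is carried out. Both
\cite{Quillen} and~\cite{HM} develop sheaf cohomology, show that
sheaves are quotients of sums of twisting sheaves, prove finiteness of
global sections by descending induction, and show that the stages of a
filtration of the category of vector bundles all have the same
$K$-theory. In~\cite{HM} this is followed by two auxiliary classes of
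weak equivalences, an acyclicity criterion and two applications of the
fibration theorem. None of these steps occurs below. Finiteness comes
from a bound on degrees, the resolution is written down directly, and
the stages of the filtration enter only through their colimit. From
$K$-theory we use the additivity theorem and nothing else beyond the
definitions.

Related splittings have been obtained for spaces~\cite{HKVWW}, for
additive categories with an automorphism~\cite{LS}, and for localising
invariants of stable $\infty$-categories~\cite{KK}. We make no use of
these results.

\subsection*{Motivation}

The splitting~($\dagger$) is a main ingredient in
\textsc{H\"uttemann}'s fundamental theorem for the $K$-theory of
strongly $\bZ$-graded rings~\cite{H}, so it is useful to have an
elementary proof.

\part{Strongly $\bZ$-graded rings}

\section{Notation and conventions}

Rings are associative and have a unit, and modules are right modules.
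We fix a $\bZ$-graded ring $R = \bigoplus_{k \in \bZ} R_{k}$ and put
$R_{\leq k} = \bigoplus_{i \leq k} R_{i}$ and
$R_{\geq k} = \bigoplus_{i \geq k} R_{i}$. Then $R_{0}$, $\Rn$
and~$\Rp$ are subrings containing~$1$. An unadorned tensor product is
taken over~$R_{0}$. For a subset~$N$ of an $R$-module and a subset $T$
of~$R$, we write $NT$ for the additive group generated by the
products~$xt$ with $x \in N$ and $t \in T$.

Throughout, $R$ is assumed to be \emph{strongly graded}, that is,
$R_{k}R_{\ell} = R_{k+\ell}$ for all $k,\ell \in \bZ$.

\section{Shifting submodules}

The following facts are standard, cf.~\textsc{Dade}~\cite{Dade}.

\begin{lemma}
  \label{lem:shift}
  Let $M$ be an $R$-module, and let $k \in \bZ$.
  \begin{enumerate}
  \item For every $R_{0}$-submodule $N \subseteq M$, multiplication
    $N \otimes R_{k} \to NR_{k}$ is an isomorphism.
  \item The operation $N \mapsto NR_{k}$ on $R_{0}$-submodules of~$M$
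    preserves inclusions, sums and intersections, and $MR_{k} = M$.
  \item The functor ${-} \otimes R_{k}$ is an auto-equivalence of the
    category of $R_{0}$-modules. Hence it is exact and preserves
    projectivity and finite generation; in particular, $R_{k}$ is a
    finitely generated projective $R_{0}$-module.
  \item Projective modules over $\Rn$, $R$ or~$\Rp$ are projective
    over~$R_{0}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Write $1 = \sum_{a} \lambda_{a}\varrho_{a}$ with
  $\lambda_{a} \in R_{-k}$ and $\varrho_{a} \in R_{k}$. The map
  $x \mapsto \sum_{a} x\lambda_{a} \otimes \varrho_{a}$ is inverse to
  multiplication, since for $y \in N$ and $r \in R_{k}$ it sends $yr$
  to $y \otimes \sum_{a} r\lambda_{a}\varrho_{a} = y \otimes r$.
  (2)~The operation is order-preserving, with order-preserving inverse
  $N \mapsto NR_{-k}$. (3)~By~(1), multiplication is a bimodule
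  isomorphism $R_{k} \otimes R_{\ell} \cong R_{k+\ell}$, so
  ${-} \otimes R_{-k}$ is an inverse. (4)~Each of the three rings is a
  direct sum of modules~$R_{i}$.
\end{proof}

\part{Vector bundles on the projective line}

\section{Vector bundles and their filtrations}

\begin{definition}[\cite{HM}]
  A \emph{vector bundle} on~$\pp$ is a diagram
  \[ \cY = \big( Y^{-} \lto Y^{0} \longleftarrow Y^{+} \big) \]
  of finitely generated projective modules over $\Rn$, $R$ and~$\Rp$,
  respectively, whose two maps are linear over $\Rn$ and~$\Rp$ and
  induce isomorphisms
  \[ Y^{-} \otimes_{\Rn} R \;\cong\; Y^{0} \;\cong\;
     Y^{+} \otimes_{\Rp} R \ . \]
  Morphisms are compatible triples of linear maps, and exactness is
  understood componentwise. The resulting category is denoted
  by~$\vb$.
\end{definition}

As $Y^{-}$ and~$Y^{+}$ are flat over their rings, the two maps are
injective, and we regard them as inclusions. From
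$Y^{-}R_{-1} \subseteq Y^{-}$ and $Y^{+}R_{1} \subseteq Y^{+}$ we get
\[
  Y^{-}R_{k} \subseteq Y^{-}R_{k+1}
  \qquad\text{and}\qquad
  Y^{+}R_{k} \supseteq Y^{+}R_{k+1} \qquad (k \in \bZ) \ .
\]
Each of these two filtrations has union~$Y^{0}$, because
$Y^{-}R = Y^{0} = Y^{+}R$. Both are respected by morphisms of vector
bundles.

For a finitely generated projective $R_{0}$-module~$P$ and $k \in \bZ$
we set
\[
  \Psi_{k}(P) = \big( P \otimes R_{\leq k} \lto P \otimes R
  \longleftarrow P \otimes \Rp \big) \ .
\]
This is a vector bundle: by Lemma~\ref{lem:shift}, its first two
entries are induced from the finitely generated projective
$R_{0}$-module $P \otimes R_{k}$, and its last two are induced
from~$P$. In~\cite{HM} the functor~$\Psi_{k}$ is called~$\Psi_{k,0}$.

\section{Regular vector bundles}

\begin{definition}
  Let $n \geq 0$. A vector bundle~$\cY$ is \emph{$n$-regular} if
  \[ Y^{-}R_{n} + Y^{+}R_{1} = Y^{0} \ . \]
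  In this case we define $R_{0}$-modules
  \[ \Gamma_{n,j}(\cY) = Y^{-}R_{n} \cap Y^{+}R_{j}
     \qquad (j = 0,1) \ . \]
\end{definition}

Finite direct sums of $n$-regular bundles are $n$-regular, as is any
vector bundle which is a quotient of an $n$-regular one. For
$\cY = \Psi_{k}(P)$ we have $Y^{-}R_{n} = P \otimes R_{\leq k+n}$ and
$Y^{+}R_{j} = P \otimes R_{\geq j}$. So $\Psi_{k}(P)$ is $n$-regular
whenever $k+n \geq 0$, and then, naturally in~$P$,
\begin{equation}
  \label{eq:sections}
  \Gamma_{n,j}\Psi_{k}(P) \;\cong\;
  \bigoplus_{i=j}^{k+n} P \otimes R_{i} \ .
\end{equation}

\begin{lemma}
  \label{lem:regular}
  An $n$-regular bundle is $(n+1)$-regular, and every vector bundle is
  $n$-regular for some~$n$.
\end{lemma}

\begin{proof}
  The first assertion holds as $Y^{-}R_{n} \subseteq Y^{-}R_{n+1}$.
  For the second, let $S$ be a finite set generating~$Y^{+}$
  over~$\Rp$, and choose $n \geq 0$ with $S \subseteq Y^{-}R_{n}$.
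  Then
  $Y^{0} = S\Rn + SR_{\geq 1} \subseteq Y^{-}R_{n} + Y^{+}R_{1}$.
\end{proof}

Let $\cY$ be $n$-regular, and let $j \in \{0,1\}$. Since
$Y^{+}R_{j} \supseteq Y^{+}R_{1}$, the diagonal and difference maps
form a natural exact sequence
\begin{equation}
  \label{eq:MV}
  0 \lto \Gamma_{n,j}(\cY) \lto Y^{-}R_{n} \oplus Y^{+}R_{j}
  \lto Y^{0} \lto 0 \ .
\end{equation}
By Lemma~\ref{lem:shift}, its middle term is naturally isomorphic to
$(Y^{-} \otimes R_{n}) \oplus (Y^{+} \otimes R_{j})$.

\begin{proposition}
  \label{prop:finite}
  For $\cY$ an $n$-regular bundle and $j \in \{0,1\}$, the
  $R_{0}$-module $N = \Gamma_{n,j}(\cY)$ is finitely generated
  projective.
\end{proposition}

\begin{proof}
  The last two terms of~\eqref{eq:MV} are projective over~$R_{0}$ by
  Lemma~\ref{lem:shift}. So $N$ is a retract of the middle term, and
  is projective. It is enough to find finitely generated
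  $R_{0}$-modules $F^{\pm}$ with
  \[
    N \subseteq F^{-} \subseteq Y^{-}R_{n} \qquad\text{and}\qquad
    N \subseteq F^{+} \subseteq Y^{+}R_{j} \ ,
  \]
  for then a retraction maps $F^{-} \oplus F^{+}$ onto~$N$.

  Choose a finite dual basis $y_{a} \in Y^{+}$,
  $f_{a} \colon Y^{+} \to \Rp$ of the $\Rp$-module~$Y^{+}$. The
  $f_{a}$ extend to $R$-linear maps $Y^{0} \to R$, and
  $x = \sum_{a} y_{a}f_{a}(x)$ for all $x \in Y^{0}$. As $Y^{-}$ is
  finitely generated over~$\Rn$, there is an integer~$c$ with
  $f_{a}(Y^{-}) \subseteq R_{\leq c}$ for all~$a$. Thus
  $f_{a}(N) \subseteq R_{\geq j} \cap R_{\leq c+n}$, and we may take
  \[ F^{+} = \sum_{a} \sum_{i=j}^{c+n} y_{a}R_{i} \ . \]
  The same argument with a dual basis of~$Y^{-}$, and all inequalities
  reversed, gives~$F^{-}$.
\end{proof}

\section{Resolving a regular vector bundle}

\begin{lemma}
  \label{lem:telescope}
  Let $M$ be an \textsc{abel}ian group with subgroups
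  $A_{i} \subseteq A_{i+1}$ and $B_{i} \supseteq B_{i+1}$ such that
  $A_{i} + B_{i+1} = M$ for all $i \in \bZ$. For integers $u \leq v$
  the sequence
  \[
    0 \lto \bigoplus_{u \leq i < v} (A_{i} \cap B_{i+1})
    \xrightarrow{\ \partial\ }
    \bigoplus_{u \leq i \leq v} (A_{i} \cap B_{i})
    \xrightarrow{\ \sigma\ } A_{v} \cap B_{u} \lto 0
  \]
  is exact, where $(\partial y)_{i} = y_{i} - y_{i-1}$ and
  $\sigma x = \sum_{i} x_{i}$, families being extended by zero.
\end{lemma}

\begin{proof}
  Clearly $\partial$ is injective and $\sigma\partial = 0$. If
  $\sigma x = 0$ then
  \[ y_{i} = \sum_{h \leq i} x_{h} = -\sum_{h > i} x_{h} \]
  lies in $A_{i} \cap B_{i+1}$ and vanishes unless $u \leq i < v$, and
  $\partial y = x$.

  Given $m \in A_{v} \cap B_{u}$, choose $z_{i} \in A_{i}$ with
  $m - z_{i} \in B_{i+1}$ for $u-1 \leq i \leq v$; we can and do take
  $z_{u-1} = 0$ and $z_{v} = m$. For $u \leq i \leq v$ the element
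  \[ x_{i} = z_{i} - z_{i-1} = (m - z_{i-1}) - (m - z_{i}) \]
  lies in $A_{i} \cap B_{i}$, and $\sigma x = m$.
\end{proof}

\begin{theorem}
  \label{thm:resolution}
  For $n$-regular~$\cY$ there is an exact sequence of vector bundles,
  natural in~$\cY$,
  \[
    0 \lto \Psi_{-n-1}\Gamma_{n,1}(\cY) \lto
    \Psi_{-n}\Gamma_{n,0}(\cY) \lto \cY \lto 0 \ .
  \]
\end{theorem}

\begin{proof}
  Write $P = \Gamma_{n,0}(\cY)$ and $Q = \Gamma_{n,1}(\cY)$; these are
  finitely generated projective by Proposition~\ref{prop:finite}. Put
  $A_{i} = Y^{-}R_{n+i}$ and $B_{i} = Y^{+}R_{i}$. By regularity and
  Lemma~\ref{lem:shift},
  \[
    A_{i} + B_{i+1} = Y^{0} \ , \qquad
    P \otimes R_{i} \cong A_{i} \cap B_{i} \ , \qquad
    Q \otimes R_{i} \cong A_{i} \cap B_{i+1} \ .
  \]
  The exact sequences of Lemma~\ref{lem:telescope} form a nested
  family as $u$ decreases and $v$ increases. Take their union first
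  with $v = -n$ fixed, then over all $u$ and~$v$, and finally with
  $u = 0$ fixed. As $A_{-n} = Y^{-}$ and $B_{0} = Y^{+}$, and both
  filtrations have union~$Y^{0}$, we obtain exact sequences
  \[
    \begin{array}{ccccccccc}
      0 & \lto & Q \otimes R_{\leq -n-1} & \lto & P \otimes R_{\leq -n}
        & \lto & Y^{-} & \lto & 0 \ , \\[.6ex]
      0 & \lto & Q \otimes R & \xrightarrow{\ \partial\ } & P \otimes R
        & \xrightarrow{\ \sigma\ } & Y^{0} & \lto & 0 \ , \\[.6ex]
      0 & \lto & Q \otimes \Rp & \lto & P \otimes \Rp
        & \lto & Y^{+} & \lto & 0 \ ,
    \end{array}
  \]
  the outer two being restrictions of the middle one. Under our
  identifications, an element $r \in R_{k}$ acts on $P \otimes R$ and
  $Q \otimes R$ by $(xr)_{i} = x_{i-k}\,r$. This action commutes with
  $\partial$ and~$\sigma$, which are therefore $R$-linear. So the
  three rows form the required sequence. It is natural because
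  morphisms respect the subgroups $A_{i}$ and~$B_{i}$.
\end{proof}

\part{The $K$-theory of the projective line}

\section{Algebraic $K$-theory and additivity}

Let $\cC = \ch\vb$ be the category of bounded complexes of vector
bundles, and let $\chp$ be the category of bounded complexes of
finitely generated projective $R_{0}$-modules. As in~\cite{HM}, both
are \textsc{Waldhausen} categories: the cofibrations are the
injections whose cokernel lies in the category, and the weak
equivalences are the (componentwise) quasi-isomorphisms. In~$\chp$ the
latter are the homotopy equivalences. By definition,
\[
  K(\pp) = \Omega|w\sdot\cC| \qquad\text{and}\qquad
  K(R_{0}) = \Omega|w\sdot\chp| \ .
\]

Let $\cC_{n} \subseteq \cC$ be the full subcategory of complexes of
$n$-regular bundles. The pushout of a cofibration $\cX \to \cY$ along
a map $\cX \to \cZ$ is a quotient of $\cY \oplus \cZ$, so $\cC_{n}$ is
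a \textsc{Waldhausen} subcategory of~$\cC$. A simplex of the nerve of
$w\sdot\cC$ involves only finitely many vector bundles. By
Lemma~\ref{lem:regular}, the CW complex $|w\sdot\cC|$ is therefore the
increasing union of its subcomplexes $|w\sdot\cC_{n}|$, whence
\begin{equation}
  \label{eq:colim}
  K_{q}(\pp) = \varinjlim_{n} K_{q}(\cC_{n}) \qquad (q \geq 0) \ .
\end{equation}

\begin{lemma}
  \label{lem:exact}
  Applied levelwise, $\Psi_{k} \colon \chp \to \cC$ and
  $\Gamma_{n,j} \colon \cC_{n} \to \chp$ are exact functors of
  \textsc{Waldhausen} categories.
\end{lemma}

\begin{proof}
  It suffices that these additive functors preserve weak equivalences
  and short exact sequences, since the pushout of a cofibration
  $\cX \to \cY$ along $\cX \to \cZ$ is the cokernel of the cofibration
  $\cX \to \cY \oplus \cZ$. For~$\Psi_{k}$ this is clear: in~$\chp$,
  weak equivalences are homotopy equivalences and short exact
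  sequences split levelwise. The functor~$\Gamma_{n,j}$ takes values
  in~$\chp$ by Proposition~\ref{prop:finite}. The last two terms
  of~\eqref{eq:MV}, as functors of~$\cY$, preserve quasi-isomorphisms
  and short exact sequences by Lemma~\ref{lem:shift}. Hence so does
  the first term, by the five lemma and the nine lemma.
\end{proof}

The \emph{additivity theorem} \cite[Proposition~1.3.2(4) and
Theorem~1.4.2]{W85} states that a cofibration sequence of exact
functors $F' \to F \to F''$ between \textsc{Waldhausen} categories
gives the relation
\[ F_{*} = F'_{*} + F''_{*} \]
on all $K$-groups. Here the sequence is required to be a cofibration
sequence on each object, and the map
$F(X) \cup_{F'(X)} F'(Y) \to F(Y)$ is required to be a cofibration for
every cofibration $X \to Y$. For our categories any natural short
exact sequence of exact functors qualifies: by the snake lemma, the
map in question is injective with cokernel $F''(Y/X)$.

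\section{The splitting theorem}

\begin{theorem}[\textsc{H\"uttemann} and \textsc{Montgomery}]
  \label{thm:main}
  For every strongly $\bZ$-graded ring~$R$, the functor
  \[
    \chp \times \chp \lto \ch\vb \ , \quad
    (C,D) \mapsto \Psi_{-1}(C) \oplus \Psi_{0}(D)
  \]
  induces a homotopy equivalence
  $K(R_{0}) \times K(R_{0}) \to K(\pp)$.
\end{theorem}

\begin{proof}
  Fix $q \geq 0$. Let $\psi_{k} \colon K_{q}(R_{0}) \to K_{q}(\pp)$ be
  the map induced by~$\Psi_{k}$. The spaces $|w\sdot(-)|$ are
  connected CW complexes, so by \textsc{Whitehead}'s theorem it is
  enough to prove that
  \[
    \Phi \colon K_{q}(R_{0}) \oplus K_{q}(R_{0}) \lto K_{q}(\pp) \ ,
    \quad (a,b) \mapsto \psi_{-1}(a) + \psi_{0}(b)
  \]
  is bijective.

  Write $\iota_{n} \colon K_{q}(\cC_{n}) \to K_{q}(\pp)$ for the map
  induced by the inclusion, and
  $\gamma_{n,j} \colon K_{q}(\cC_{n}) \to K_{q}(R_{0})$ for the map
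  induced by~$\Gamma_{n,j}$. If $k+n \geq 0$ then $\Psi_{k}$ takes
  values in~$\cC_{n}$, giving a map $\psi_{k}^{n}$ with
  $\iota_{n}\psi_{k}^{n} = \psi_{k}$. Let $s_{i}$ be the automorphism
  of~$K_{q}(R_{0})$ induced by ${-} \otimes R_{i}$, so that
  $s_{0} = \id$. By additivity, Theorem~\ref{thm:resolution}
  and~\eqref{eq:sections} give
  \begin{align}
    \iota_{n} &= \psi_{-n}\,\gamma_{n,0} - \psi_{-n-1}\,\gamma_{n,1}
    \ , \label{eq:one} \\
    \gamma_{n,j}\,\psi_{k}^{n} &= \sum_{i=j}^{k+n} s_{i}
    \qquad (k+n \geq 0) \ . \label{eq:two}
  \end{align}

  \begin{claim}
    The map $\Phi$ is surjective.
  \end{claim}

  By \eqref{eq:colim} and~\eqref{eq:one}, the group $K_{q}(\pp)$ is
  generated by the images of the~$\psi_{k}$ with $k \leq 0$. For
  $n \geq 1$, compose~\eqref{eq:one} with $\psi_{1-n}^{n}$ and
  use~\eqref{eq:two} to find
  \[
    \psi_{-n-1}\,s_{1} = \psi_{-n}\,(\id + s_{1}) - \psi_{1-n} \ .
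  \]
  As $s_{1}$ is invertible, induction on~$n$ shows that the image of
  each~$\psi_{k}$, $k \leq 0$, lies in the image of~$\Phi$.

  \begin{claim}
    The map $\Phi$ is injective.
  \end{claim}

  Suppose that $\Phi(a,b) = 0$. By~\eqref{eq:colim} there is
  $n \geq 1$ with $\psi_{-1}^{n}(a) + \psi_{0}^{n}(b) = 0$
  in~$K_{q}(\cC_{n})$. Applying $\gamma_{n,j}$ and
  using~\eqref{eq:two}, we obtain
  \[
    \sum_{i=j}^{n-1} s_{i}(a+b) + s_{n}(b) = 0 \qquad (j = 0,1) \ .
  \]
  The difference of these two equations is $a+b = 0$. Either equation
  then reads $s_{n}(b) = 0$, so $b = 0$ and $a = 0$.
\end{proof}

\end{document}
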